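# Pictures from a Shaking Camera: Fundamental Limits of Oversampled Binary Imaging Under Unknown Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

A binary image sensor records a scene as a long sequence of one-bit frames, and its performance theory assumes that the camera stays still. We determine what can be reconstructed when the camera follows an unknown path and the frames are too noisy to be registered against one another. The scene is a linear light field with $N\to\infty$ independent coefficients, and each frame has signal-to-noise ratio $\rho$. For every motion law, we reduce the imaging of an unknown scene to the tracking of a known one. Reconstruction becomes possible when a tracker that is given the scene would guess on the order of $N$ camera positions. This criterion is tight up to constants, or up to logarithms for very long sequences. We then find the exact amount of motion entropy that the sensor can always undo. With sparse photons it is $\mathbb E[F\log_2F]$ bits per photon, where $F$ is the relative brightness of a pixel. Finally, we prove that random drift with variance $\sigma^2$ per frame multiplies the required number of frames by $\exp((4\pi+o(1))\sigma^2/\rho)$ as $\rho\to0$.

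## I. INTRODUCTION

A photographer working in dim light has always had two poor options: a short exposure, which is noisy, and a long one, which is blurred by the motion of the hand. Binary image sensors [1], [2] promise a third. They cut a long exposure into many one-bit frames, so that the motion can be removed afterwards by computation. The difficulty is circular. To align the frames one needs an image, and to form an image one needs aligned frames.

Yang, Lu, Sbaiz and Vetterli [1] showed that an oversampled binary sensor can match an ideal photon counter, and that oversampling in time is as good as oversampling in space. They identify the constancy of the light field across frames as the key assumption [1, Remark 4]. Later analyses of thresholds, dynamic range and detector models also treat a stationary flux [3]–[5].

In this work, we remove that assumption for translational motion. We ask how much unknown motion a binary sensor can undo, and at what cost in photons.

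Quanta burst photography [6] and its successors [7] show experimentally that binary frames can be aligned and merged. Lower bounds on the error of the estimated shifts are given in [8]. Burak *et al.* [9] study an approximate decoder for a random image drifting across a retina, a model close to that of Section V. Elser [10] uses mutual information to assess reconstruction from photons with unknown orientations.

The closest theory is that of multi-reference alignment, where a signal is estimated from randomly shifted copies in Gaussian noise. In fixed dimension, its high-noise sample complexity is governed by moment tensors [11], [12], also for certain Markovian shifts [13]. In high dimension and for independent uniform shifts, Romanov, Bendory and Ordentlich [14] found that estimation and template matching share a threshold at signal-to-noise ratio (SNR) $2\log N$; see also [15]. Their estimator registers almost every frame. In our setting the SNR is bounded, the shifts have arbitrary dependence, and most frames may be impossible to register even when the scene is known. We know of no earlier matching bounds in this setting.

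Tracking a random walk in noise is a planted version of the directed polymer problem [16]. We borrow two ideas from polymer theory. One is the comparison between a log-partition function and a cumulative overlap [17]. The other is the multilinear statistic with which Berger and Lacoin [18] found the free energy exponent in two dimensions; see also [19].

Section II sets up the model. Our three contributions follow.

1. *Imaging reduces to tracking:* Section III defines an effective number of frames through a tracker that knows the scene. For every motion law, the maximum likelihood estimator (MLE) succeeds when this number is large compared with $N$, and all estimators fail when it is small.

2. *Motion capacity:* Section IV gives a sharp threshold on the number of possible camera paths. For long sequences it becomes a capacity, measured in bits of motion per photon.

3. *The cost of drift:* Section V shows that random-walk drift in low light has an exponential cost, and finds the constant in the exponent.

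Our scenes have independent coefficients, and our motions are cyclic shifts by whole pixels between frames. The results are information-theoretic, and the estimators are not computationally efficient.

## II. IMAGING BY A MOVING BINARY SENSOR

### A. Light Field and Motion Models

We use the two-dimensional form of the model in [1, Section II], with periodic boundaries. The light field has $N$ coefficients $c_n$, $n\in\mathbb Z_{\sqrt N}^2$. The oversampling factor $K=\kappa^2$ is fixed, and the $M=KN$ pixels are indexed by $\Omega=\mathbb Z_{\sqrt M}^2$. In one frame, pixel $m$ of a sensor at rest receives the exposure
$$s_m=\sum_n c_n\,g_{m-\kappa n}.$$
The filter $g$ is fixed, nonnegative and finitely supported, with $\sum_n g_{m-\kappa n}=1/K$ for all $m$. The box and B-spline kernels of [1] give such filters. A pixel with exposure $s$ and threshold $q$ outputs 1 with probability $p_1(s)=\mathbb P(\mathrm{Poisson}(s)\ge q)$.

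*Definition 1 (Random scene):* We take $c_n=\bar c\,(1+\chi a_n)>0$. The $a_n$ are i.i.d., take $G$ possible values, and have mean 0 and variance 1. Thus
$$s_m=\frac{\bar c}{K}(1+\chi f_m),\qquad f_m\stackrel{\rm def}{=}K\sum_n a_n g_{m-\kappa n}.$$

*Definition 2 (Motion law):* A motion law is any distribution of a path $\theta=(\theta_1,\dots,\theta_J)\in\Omega^J$, drawn independently of $c$. Given $c$ and $\theta$, the bits of the frames $b_1,\dots,b_J$ are independent, with $\mathbb P(b_{t,m}=1)=p_1(s_{m-\theta_t})$.

The estimator sees the frames and knows everything except $c$ and $\theta$.

### B. Two Photon-Starved Regimes

We let $N\to\infty$ in either of the following regimes.

* (S) *Sparse photons:* $q=1$, the contrast $\chi$ is fixed, and $\bar c=\mu/N$. A frame contains $\mu$ photons on average.
* (L) *Low contrast:* $q\ge1$ and $\bar c$ are fixed, and $\chi=\chi_0/\sqrt N$.

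Let $p=p_1(\bar c/K)$. The Cramér-Rao bound computed in [1] is $\mathrm{CRLB}_{\rm bin}=Kp(1-p)/p_1'(\bar c/K)^2$. We define the SNR per frame as
$$\rho\stackrel{\rm def}{=}\lim_{N\to\infty}\frac{N\operatorname{var}(c_n)}{\mathrm{CRLB}_{\rm bin}}. \tag{1}$$
In regime (S), $\rho=\mu\chi^2$. We also put $\nu=\rho K\|g\|^2\le\rho$, where $\|\cdot\|$ is the Euclidean norm.

We normalize the bits and the scene by
$$z_{t,m}=\frac{b_{t,m}-p}{\sqrt{p(1-p)}},\qquad u_m=\frac{p_1(s_m)-p}{\sqrt{\nu p(1-p)}}=\frac{f_m+O(N^{-1/2})}{K\|g\|\sqrt N}. \tag{2}$$
The last equality is a Taylor expansion, valid in both regimes. In particular, $u_m=O(N^{-1/2})$ and $\mathbb E\|u\|^2\to1$.

Let $(R_\ell u)_m=u_{m-\ell}$. We measure errors up to a global shift:
$$\mathrm{err}(\hat u)=\min_{\ell\in\Omega}\|\hat u-R_\ell u\|^2,\qquad \mathcal E(J)=\inf_{\hat u}\mathbb E\,\mathrm{err}(\hat u).$$
By (2), this is asymptotically the mean squared error in the exposures divided by their variance. A flat gray guess has error $1+o(1)$.

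Logarithms are natural. Constants denoted by $C$ depend only on $g$, $K$ and the law of $a_n$, and constants $C_\varepsilon$ depend also on $\varepsilon$. The symbols $O$ and $o$ may depend on all fixed parameters, but are uniform over motion laws. We always take $N$ sufficiently large.

### C. Basic Estimates

Let $Q$ be the law of a frame of independent Bernoulli$(p)$ bits. For $x=R_\ell u$, let $P_x$ be the law of a frame taken at position $\ell$, and let $L_x=P_x/Q$. Define
$$r(\ell)=\langle u,R_\ell u\rangle,\qquad v(\ell)=\|g\|^{-2}\sum_m g_mg_{m-\ell}.$$
The function $v$ is finitely supported, with $0\le v\le v(0)=1$ and $\sum_\ell v(\ell)=\|g\|^{-2}$.

*Definition 3:* A scene is *regular* if $|r(\ell)-v(\ell)|\le N^{-1/2}\log N$ for all $\ell$, and every discrete Fourier coefficient $\sum_m u_me^{i\omega\cdot m}$ has modulus at most $\log N$.

By Parseval's identity, a regular scene satisfies, for all $x\in\mathbb R^\Omega$,
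$$\Big\|\sum_\ell x_\ell R_\ell u\Big\|^2\le\|x\|^2\log^2N,\qquad \sum_\ell\langle x,R_\ell u\rangle^2\le\|x\|^2\log^2N. \tag{3}$$

*Lemma 1:* The scene is regular with probability $1-o(1)$. Under $P_x$, the normalized bits $z_m$ are independent, with means $\sqrt\nu\,x_m$ and variances at most $C$. For shifts $x,x'$ of any two scenes,
$$\mathbb E_Q[L_xL_{x'}]\le e^{\nu\langle x,x'\rangle}. \tag{4}$$
Finally, uniformly over fixed unit vectors $e$,
$$\mathbb E\exp\big(N\langle e,u\rangle^2/C\big)=O(1). \tag{5}$$

*Proof:* Given in Appendix A. ∎

In these regimes, comparing a few frames with each other reveals nothing about the motion.

*Proposition 1:* Fix any path and any $J=o(\sqrt N)$. The law of the frames, averaged over the scene, is within $o(1)$ of $Q^J$ in total variation.

*Proof:* By (4), its $\chi^2$-divergence from $Q^J$ is at most $\mathbb E\,e^{\nu J\langle u,u'\rangle}-1$, where $u,u'$ are independent scenes. By (5), $\sqrt N\langle u,u'\rangle$ is uniformly sub-Gaussian, so this tends to 0. ∎

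## III. PERFORMANCE ANALYSIS FOR ARBITRARY MOTION

### A. The Effective Number of Frames

Consider a tracker that is given the scene and must predict the camera position from past frames.

*Definition 4:* Let $\pi_t(\ell)=\mathbb P(\theta_t=\ell\mid c,b_1,\dots,b_{t-1})$. The *effective number of frames* is the random variable
$$A\stackrel{\rm def}{=}\sum_{t=1}^J\|\pi_t\|^2 .$$

If the tracker draws its guesses from $\pi_t$, then $\mathbb EA$ is its expected number of correct guesses.

Let $\hat u_{\rm ML}$ correspond to the regular scene that maximizes the likelihood of the frames, with the path integrated out. Put $\lambda=e^\rho-1$ if $J\le N^{4/3}$, and $\lambda=\log^3N$ otherwise.

*Theorem 1:* For every $\varepsilon\in(0,1)$ there are constants $k$ and $C_\varepsilon$, independent of $\rho$, such that the following hold uniformly over $J$ and over all motion laws.

(i) The MLE satisfies
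$$\mathbb P\big(A\ge C_\varepsilon(1+1/\rho)^kN\ \text{ and }\ \mathrm{err}(\hat u_{\rm ML})>\varepsilon\big)\to0 .$$

(ii) Every estimator satisfies
$$\mathbb P\big(A\le N/(C_\varepsilon\lambda)\ \text{ and }\ \mathrm{err}(\hat u)<1-\varepsilon\big)\to0 .$$

*Example 1:* A still camera has $A=J$, and needs on the order of $N$ frames. Independent uniform jitter over $W$ positions has $A=J/W$, and needs on the order of $NW$ frames when $W=o(N^{1/3})$. Since $A\ge J/M$ always, $O(N^2)$ frames suffice for any motion.

*Remark 1:* Side information about the path, such as gyroscope readings, is covered by conditioning the motion law on it.

### B. Achievability by the MLE

Given the scene and the past, frame $t$ has law $P_{\pi_t,u}$, where $P_{\pi,u}=\sum_\ell\pi(\ell)P_{R_\ell u}$. The main step is to show that a wrong scene cannot imitate this law, whatever belief about the position accompanies it. Write $h^2(P,P')=1-\sum\sqrt{PP'}$.

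*Lemma 2:* For every $\varepsilon\in(0,1)$ there are $k$ and $C_\varepsilon$ with the following property. If $u,u'$ are regular and $\min_\ell\|u'-R_\ell u\|^2>\varepsilon$, then for all probability vectors $\pi,\pi'$,
$$h^2(P_{\pi,u},P_{\pi',u'})\ge\frac{\|\pi\|^2}{C_\varepsilon(1+1/\rho)^k}.$$

*Proof:* Given in Appendix B. ∎

*Proof of Theorem 1(i):* We use a sequential form of a classical Hellinger argument [20]. Fix a regular true scene. For a candidate $u'$, let $\pi_t'$ be the tracker computed with $u'$, and let $h_t^2=h^2(P_{\pi_t,u},P_{\pi'_t,u'})$. Each factor of
$$\prod_{t=1}^J e^{h_t^2}\sqrt{P_{\pi_t',u'}(b_t)/P_{\pi_t,u}(b_t)} \tag{6}$$
has conditional mean $e^{h_t^2}(1-h_t^2)\le1$ given the past.

There are at most $G^N$ candidates. By Markov's inequality, with probability at least $1-1/N$, the product (6) is at most $NG^N$ for all of them. The likelihood of the MLE is at least that of the true scene, so for the MLE
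$$\sum_th_t^2\le N\log G+\log N.$$
If its error exceeds $\varepsilon$, Lemma 2 gives $A\le C_\varepsilon(1+1/\rho)^k(N\log G+\log N)$. Enlarging $C_\varepsilon$ completes the proof. ∎

### C. The Converse

Let $\Lambda=\prod_tP_{\pi_t,u}(b_t)/Q(b_t)$ be the likelihood ratio of the true scene against a flat one.

*Lemma 3:* With probability $1-o(1)$, we have $\log\Lambda\le C\lambda A+N^{9/10}$.

*Proof:* Given in Appendix C. ∎

*Proof of Theorem 1(ii):* Let $\zeta=\max_\ell|\langle\hat u,R_\ell u\rangle|/\|\hat u\|$, with $\zeta=0$ if $\hat u=0$. Then $\mathrm{err}(\hat u)\ge\|u\|^2-\zeta^2$.

Weighting by $1/\Lambda$ makes the frames, and hence $\hat u$, independent of the scene. Summing (5) over the $M$ shifts therefore gives
$$\mathbb E\big[\exp(N\zeta^2/C)/\Lambda\big]=O(M). \tag{7}$$
So $N\zeta^2/C\le\log\Lambda+3\log N$ with probability $1-o(1)$. By Lemma 3, with probability $1-o(1)$,
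$$\mathrm{err}(\hat u)\ge1-C\lambda A/N-o(1),$$
which proves the claim. ∎

## IV. THE MOTION CAPACITY OF THE SENSOR

Suppose now that the only constraint on the motion is the number of possible paths. Let $\mathcal E^*(J,H)$ be the supremum of $\mathcal E(J)$ over all motion laws supported on at most $e^H$ paths. By the minimax theorem, for any given set of that many paths, a single randomized estimator has expected error at most $\mathcal E^*(J,H)+o(1)$ on each of them.

Let $D_N=\mathbb E\,\mathrm{KL}(P_u\|Q)$. Let $I_J$ be the mutual information between the scene and $J$ frames taken by a *still* camera. Define
$$\Psi_J\stackrel{\rm def}{=}JD_N-I_J .$$
The first term is the total evidence that the frames come from the scene rather than from a flat field. The second is the part of it spent on learning the scene. The next theorem shows that exactly the remainder is available for undoing motion.

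*Theorem 2:* Fix $\tau,\delta>0$, and let $J=\lfloor\tau N\rfloor$.

(i) If $H\ge\Psi_J+\delta N$, then $\mathcal E^*(J,H)\to1$.

(ii) If $0\le H\le\Psi_J-\delta N$, then $\limsup\mathcal E^*(J,H)<1$.

(iii) For every $\varepsilon\in(0,1)$ there is a $\delta_0$, independent of $\tau$, such that the limit superior in (ii) is at most $\varepsilon$ when $\delta\ge\delta_0$.

*Proof:* Given in Appendix D. ∎

Let $F=1+\chi f_m$ be the relative brightness at a uniformly chosen pixel. The divergence at pixel $m$ is $p(F\log F-F+1)+O(p^2)$ in regime (S), and $\nu u_m^2/2+O(N^{-3/2})$ in regime (L). Summing over pixels,
$$D_N\to D\stackrel{\rm def}{=}\begin{cases}\mu\,\mathbb E[F\log F]&\text{in regime (S)},\\ \nu/2&\text{in regime (L)}.\end{cases}$$
Since $0\le I_J\le N\log G$, Theorem 2 has the following consequence.

*Corollary 1 (Motion capacity):* Let $J=\lfloor\tau N\rfloor$. If $0\le\gamma<D$ and $\tau>(\delta_0+\log G)/(D-\gamma)$, then $\limsup\mathcal E^*(J,\gamma J)\le\varepsilon$. If $\gamma>D$, then $\mathcal E^*(J,\gamma J)\to1$ for every $\tau$.

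*Example 2:* In regime (S), each photon undoes $\mathbb E[F\log_2F]$ bits of motion. For the box kernel and two equally likely gray levels in the ratio $1:3$, this is $0.189$ bits.

*Remark 2:* The expression $\mathbb E[F\log_2 F]$ is familiar as the information per event of a Poisson process with a *known* rate profile [21]. Corollary 1 shows that the same rate is attained when the profile is the unknown image. The hard motions in (i) are random codes, in the spirit of Wyner's soft covering [22].

## V. THE COST OF RANDOM DRIFT

Above capacity, the outcome depends on the structure of the motion. We now treat the basic model of camera drift.

Let $\theta_t$ be a random walk from $\theta_1=0$, reduced modulo the sensor size. Its step law on $\mathbb Z^2$ is fixed and finitely supported, with mean zero and covariance $\Sigma$. We assume that the differences of its support points generate $\mathbb Z^2$. Put
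$$\sigma^2=\sqrt{\det\Sigma}/K .$$
For isotropic steps, this is the variance per axis and per frame, with the coefficient spacing as the unit of length.

As $\rho\to0$, the entropy rate of the walk far exceeds $D$. A number of frames linear in $N$ still suffices, but the constant is exponentially large.

*Theorem 3:* For all $\varepsilon,\delta\in(0,1)$ there is a $\rho_0>0$ such that, for $\rho<\rho_0$ and
$$J_\pm=\Big\lceil N\exp\Big((1\pm\delta)\frac{4\pi\sigma^2}{\rho}\Big)\Big\rceil,$$
we have
$$\limsup_{N\to\infty}\mathcal E(J_+)\le\varepsilon\qquad\text{and}\qquad\liminf_{N\to\infty}\mathcal E(J_-)\ge1-\varepsilon .$$

*Proof:* Given in Appendix E. ∎

The exponent depends neither on the kernel nor on the target accuracy. On this scale, the image passes directly from invisible to accurate.

*Remark 3:* By [1, Proposition 3], a threshold $q\ge2$ makes $\mathrm{CRLB}_{\rm bin}$ more than $1.31$ times that of an ideal photon counter. For a still camera, this costs a constant factor in frames. Under drift, (1) and Theorem 3 show that the factor enters the exponent. Single-photon sensitivity is thus worth far more than the static analysis indicates.

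## VI. CONCLUSIONS

We characterized when a binary sensor can recover a random scene under unknown translational motion. The criterion involves only a tracker that knows the scene, and it applies to every motion law. We also obtained an exact motion capacity and a sharp exponential law for drift. Reconstruction remains possible at light levels where pairwise registration carries no information. Efficient algorithms for this regime, rotations, and scenes with long-range correlations remain open.

## APPENDIX

We use the bounded differences and Efron–Stein inequalities [23], and Young's inequality in the form
$$\Big|\sum_{\ell,\ell'}\pi(\ell)\pi'(\ell')\phi(\ell-\ell')\Big|\le\|\phi\|_1\|\pi\|\|\pi'\|. \tag{8}$$

### A. Proof of Lemma 1

By (2), $\mathbb E\,r(\ell)=v(\ell)+O(N^{-1/2})$, and changing one $a_n$ changes $r(\ell)$ by $O(1/N)$. Each Fourier coefficient of $u$ has mean $O(1)$, and changing one $a_n$ changes it by $O(N^{-1/2})$. By the bounded differences inequality, each of the $2M$ conditions in Definition 3 fails with probability smaller than any power of $1/N$.

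The mean of $z_m$ follows from (2). Under $P_u$, its variance is $1+\chi f_m+o(1)$ in regime (S) and $1+o(1)$ in regime (L). This is at most $C$, because $c_n>0$ forces $\chi\le C$.

Checking both values of each bit shows that $L_x=\prod_m(1+\sqrt\nu\,x_mz_m)$. Hence $\mathbb E_Q[L_xL_{x'}]=\prod_m(1+\nu x_mx_m')$, which gives (4).

Finally, by (2), $\sqrt N\langle e,u\rangle=\sum_n\beta_na_n+O(1)$, where $\beta_n=\|g\|^{-1}\sum_me_mg_{m-\kappa n}$. Since $\sum_m g_m=1$, we have $\|\beta\|\le\|g\|^{-1}$. Hoeffding's inequality gives (5).

### B. Proof of Lemma 2

As in [11], [12], we compare moment tensors. The point here is to obtain a bound that is uniform in $N$, $\pi$ and $\pi'$.

Let $\alpha(\ell)=\langle u,R_\ell u'\rangle$. The hypothesis gives $\alpha(\ell)\le1-\varepsilon/3$, and (3) gives $\sum_\ell\alpha(\ell)^2\le2\log^2N$. The set $\mathcal S=\{\ell:\alpha(\ell)>N^{-1/8}\}$ therefore has at most $2N^{1/4}\log^2N$ elements.

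By regularity, the Gram matrix of $\{R_\ell u':\ell\in\mathcal S\}$ has absolute row sums at most $\|g\|^{-2}+o(1)$. It follows that $\sum_{\mathcal S}\alpha(\ell)^2\le\|g\|^{-2}+o(1)$. Choose an odd $k\ge3$ with $(1-\varepsilon/3)^{k-2}\|g\|^{-2}\le1/2$. Summing separately inside and outside $\mathcal S$,
$$\sum_\ell\max(\alpha(\ell),0)^k\le\tfrac12+o(1). \tag{9}$$

Consider the tensor
$$\Delta=\sum_\ell\pi(\ell)(R_\ell u)^{\otimes k}-\sum_\ell\pi'(\ell)(R_\ell u')^{\otimes k}.$$
The first sum has squared norm $\sum_{\ell,\ell'}\pi(\ell)\pi(\ell')r(\ell-\ell')^k$. Since $v\ge0$, the negative part of $r^k$ has $\ell^1$ norm at most $M(N^{-1/2}\log N)^k=o(1)$. By (8), this squared norm is at least $(1-o(1))\|\pi\|^2$. The same holds for the second sum with $\pi'$. By (8) and (9), the inner product of the two sums is at most $(\frac12+o(1))\|\pi\|\|\pi'\|$. Therefore
$$\|\Delta\|^2\ge(\tfrac12-o(1))(\|\pi\|^2+\|\pi'\|^2).$$

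Let $\Delta^\circ$ be $\Delta$ with all entries having a repeated index set to zero. In the first sum, the entries on which two given indices agree have total square
$$\sum_{\ell,\ell'}\pi(\ell)\pi(\ell')\,r(\ell-\ell')^{k-2}\sum_mu_{m-\ell}^2u_{m-\ell'}^2\le O(1/N)\,\|r^{k-2}\|_1\|\pi\|^2 .$$
This is $o(1)\|\pi\|^2$, because $\|r^{k-2}\|_1=O(\sqrt N\log N)$. The second sum behaves in the same way, so $\|\Delta^\circ\|^2\ge\|\pi\|^2/3$.

Let $\Phi=\langle\Delta^\circ,z^{\otimes k}\rangle$. Write $\mathbb E$ and $\mathbb E'$ for expectations under $P_{\pi,u}$ and $P_{\pi',u'}$. Since $\Phi$ is multilinear and the bits are independent given the shift,
$$\mathbb E\Phi-\mathbb E'\Phi=\nu^{k/2}\langle\Delta^\circ,\Delta\rangle=\nu^{k/2}\|\Delta^\circ\|^2 .$$

Given the shift, write $z=\bar z+e$, where $\bar z$ is the mean and $\|\bar z\|^2\le2\nu$. The terms of $\Phi$ of different degrees in $e$ are orthogonal. The term of degree $j$ has second moment at most $\binom kj^2j!\,C^j(2\nu)^{k-j}\|\Delta^\circ\|^2$. So both $\mathbb E\Phi^2$ and $\mathbb E'\Phi^2$ are at most $k!(C+2\nu)^k\|\Delta^\circ\|^2$.

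The Cauchy–Schwarz inequality gives $(\mathbb E\Phi-\mathbb E'\Phi)^2\le4h^2(\mathbb E\Phi^2+\mathbb E'\Phi^2)$. Hence
$$h^2\ge\frac{\|\pi\|^2}{24\,k!\,(2+C/\nu)^k}.$$
Since $\nu=\rho K\|g\|^2$, the lemma follows.

### C. Proof of Lemma 3

Fix a regular scene, and let $\chi_t^2$ be the $\chi^2$-divergence of $P_{\pi_t,u}$ from $Q$. The $t$th factor of $\Lambda$ has conditional mean $1+\chi_t^2$, so $\Lambda/\prod_t(1+\chi_t^2)$ has mean 1. With probability at least $1-1/N$,
$$\log\Lambda\le\sum_t\chi_t^2+\log N.$$

By (4),
$$\chi_t^2\le\sum_{\ell,\ell'}\pi_t(\ell)\pi_t(\ell')\big(e^{\nu r(\ell-\ell')}-1\big).$$
Regularity and convexity give $e^{\nu r}-1\le(e^\rho-1)v+O(N^{-1/2}\log N)$. By (8),
$$\chi_t^2\le C(e^\rho-1)\|\pi_t\|^2+O(N^{-1/2}\log N),$$
which settles the case $J\le N^{4/3}$.

For larger $J$, use $e^{\nu r}-1\le\nu r+O(r^2)$. The first bound in (3) controls the linear term. The second bound and (8) control the quadratic term. Together they give $\chi_t^2=O(\log^2N)\|\pi_t\|^2$.

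### D. Proof of Theorem 2

For a path $\theta$, define
$$\Lambda_\theta(c')=\prod_tL_{R_{\theta_t}u'}(b_t),\qquad \bar\Lambda_\theta=\mathbb E_{c'}\Lambda_\theta(c'),$$
where the average is over the prior. When $\theta$ is the true path, shifting the frames back shows that $\Lambda_\theta(c)$ and $\bar\Lambda_\theta$ have the same laws as for a still camera. Thus $\mathbb E\log\Lambda_\theta(c)=JD_N$ and $\mathbb E\log\bar\Lambda_\theta=\Psi_J$. We claim that
$$\operatorname{var}\log\Lambda_\theta(c)=O(N),\qquad\operatorname{var}\log\bar\Lambda_\theta=O(N). \tag{10}$$

Given $c$, the first quantity is a sum of $J$ independent terms with variance $O(1)$ and mean $\mathrm{KL}(P_u\|Q)$. This mean changes by $O(1/N)$ with each $a_n$, so its variance is $O(1/N)$. The first bound follows.

The second quantity depends only on the number of ones at each aligned pixel. Generate the bits from one sequence of uniform variables per pixel. Resampling one such sequence, or one $a_n$, changes $O(1)$ of these counts. The change has mean square $O(1)$ in regime (S) and $O(N)$ in regime (L). A unit change in a count moves $\log\bar\Lambda_\theta$ by $O(1)$ and $O(N^{-1/2})$, respectively. The Efron–Stein inequality gives the second bound.

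*Part (iii).* With probability at least $1-1/N$, the true path has prior probability $\mathbb P(\theta)\ge e^{-H}/N$. Also $\Lambda\ge\mathbb P(\theta)\Lambda_\theta(c)$. By (10), with probability $1-o(1)$,
$$\log\Lambda\ge JD_N-H-o(N)\ge\delta N-o(N).$$
Lemma 3 gives $A\ge\delta N/(C\lambda)$ with $\lambda=e^\rho-1$. Once $\delta$ exceeds a constant independent of $\tau$, Theorem 1(i) applies. The error of the MLE is bounded, so its expectation is at most $\varepsilon+o(1)$.

*Part (ii).* Let $\bar P$ be the marginal law of the frames. Since $\bar P/Q^J\ge\mathbb P(\theta)\bar\Lambda_\theta$, we have $\mathrm{KL}(\bar P\|Q^J)\ge\Psi_J-H\ge\delta N$. By the chain rule, for some $t$ the conditional law of $b_t$ given the past has expected divergence at least $\delta/\tau$ from $Q$.

Draw $(u',\theta')$ from the posterior given $b_1,\dots,b_{t-1}$. Bounding the divergence by the $\chi^2$-divergence and using (4),
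$$\mathbb E\exp\big(\nu\langle R_{\theta_t}u,R_{\theta_t'}u'\rangle\big)-1\ge\delta/\tau .$$
The inner product is bounded, so its positive part has mean at least some $\alpha_0>0$, independent of $N$ and of the motion law.

For regular scenes, (3) gives $\max_\ell\langle u,R_\ell u'\rangle\ge-o(1)$. Hence $\mathbb E\max_\ell\langle u,R_\ell u'\rangle\ge\alpha_0-o(1)$. The estimator $\alpha_0u'$ has expected error at most $1-\alpha_0^2+o(1)$.

*Part (i).* Let $u'$ be drawn from the posterior given all the frames $b$. For any estimator, let $x$ be the shift of $u$ closest to $\hat u$. Then
$$\mathbb E[\mathrm{err}(\hat u)\mid b]\ge\mathbb E[\|x\|^2\mid b]-\|\mathbb E[x\mid b]\|^2 .$$
The last term is the conditional mean of the inner product of two independent copies of $x$. Therefore
$$\mathcal E(J)\ge1-\mathbb E\max_\ell\langle u,R_\ell u'\rangle-o(1). \tag{11}$$

Draw $\lceil e^{\Psi_J+\delta N/2}\rceil$ paths independently and uniformly from $\Omega^J$, and let the motion law be uniform on this list. It suffices to show that the expectation in (11), averaged over the list, is at most $o(1)$.

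Fix $\alpha_0>0$. For regular $c$, let $\mathcal C$ be the set of regular $c'$ with $\max_\ell\langle u,R_\ell u'\rangle\ge\alpha_0$. By (5), its prior probability is at most $e^{-2\beta N}$ for some $\beta\in(0,\delta/4)$. Its posterior probability is $(Z_1+Z_2)/Z$, where $Z=\bar P(b)/Q^J(b)$, and $Z_1$ and $Z_2$ are the contributions of the true entry of the list and of the other entries. We bound the three terms in turn.

First, a change of measure gives $\mathbb P(Z\le e^{-\beta N})\le e^{-\beta N}$.

Second, by (10), $Z_1\le\bar\Lambda_\theta\,e^{-\Psi_J-\delta N/2}\le e^{-\delta N/3}$ with probability $1-o(1)$.

Third, the other entries are uniform and independent of the frames. With $\alpha(\ell)=\langle u,R_\ell u'\rangle$, (4) gives
$$\mathbb E[Z_2\mid c]\le e^{-2\beta N}\max_{c'\in\mathcal C}\Big(\frac1M\sum_\ell e^{\nu\alpha(\ell)}\Big)^J .$$
By regularity, both $\sum_\ell\alpha(\ell)=(\sum_m u_m)(\sum_m u'_m)$ and $\sum_\ell\alpha(\ell)^2$ are $O(\log^2N)$. So the right-hand side is at most $e^{-2\beta N+O(\log^2N)}$.

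The posterior probability of $\mathcal C$ therefore tends to 0 in probability. Both $c$ and $c'$ are regular with probability $1-o(1)$, and $\alpha_0$ is arbitrary. This proves (i).

### E. Proof of Theorem 3

In this proof we first let $N\to\infty$ and then $\rho\to0$. Constants may depend on the step law.

Put $\Gamma=4\pi\sigma^2/\rho$. Let $w_t$ be the law of $t$ steps, and let $\tilde w_t(x)=\sum_yw_t(y)w_t(y+x)$ be the law of the difference $\xi_t$ of two independent walks. This difference walk is irreducible and aperiodic, with covariance $2\Sigma$. The local central limit theorem [24, Chapter 2] gives $\tilde w_t(x)\sim1/(4\pi K\sigma^2t)$ for fixed $x$. By the Cauchy–Schwarz inequality, $\tilde w_t(x)\le\tilde w_t(0)=\|w_t\|^2$ and $\max_xw_t(x)\le C/t$.

Writing $S_U(x)=\sum_{t=1}^U\tilde w_t(x)$, we conclude that for fixed $x$ and $\beta>0$,
$$\rho K\,S_{\lceil e^{\beta\Gamma}\rceil}(x)\to\beta\qquad\text{as }\rho\to0. \tag{12}$$

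*1) The converse.* Let $T=\lceil e^{(1-\delta/2)\Gamma}\rceil$. Consider a regular scene and a block of $T$ frames with a given starting position. By (4), the likelihood ratio of the block has second moment under $Q^T$ at most
$$\mathbb E\prod_{t=0}^{T-1}e^{\nu r(\xi_t)}\ \xrightarrow{N\to\infty}\ \mathbb E\prod_{t=0}^{T-1}\big(1+\phi(\xi_t)\big),\qquad\phi=e^{\nu v}-1 .$$
Expanding the product and using the Markov property bounds the limit by $\sum_{j\ge0}x^j$, where $x=(1+S_T(0))\|\phi\|_1$. As $\rho\to0$, we have $\|\phi\|_1\sim\nu\|g\|^{-2}=\rho K$. So $x\to1-\delta/2$ by (12).

For small $\rho$, the block thus has divergence at most $\log(4/\delta)$ from $Q^T$. Given the earlier frames, the law of a block is a mixture of such laws. Convexity and the chain rule give
$$\mathbb E[\log\Lambda\mid c]\le\lceil J_-/T\rceil\log(4/\delta).$$

Apply $y\le e^y$ to $y=N\zeta^2/C-\log\Lambda-\log M$ on the event that $c$ is regular, and use (7). This yields
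$$\limsup_{N\to\infty}\mathbb E\zeta^2\le Ce^{-\delta\Gamma/2}\log(4/\delta),$$
which is below $\varepsilon$ for small $\rho$. Since $\mathrm{err}(\hat u)\ge\|u\|^2-\zeta^2$, the converse follows.

*2) A test on one block.* For achievability, we build a test that uses the true scene. It serves only to bound $A$ from below. Let
$$U=\lceil e^{(1+\delta/4)\Gamma}\rceil,\quad T=\lceil e^{(1+\delta/2)\Gamma}\rceil,\quad d=\lceil\rho^{-1/2}\rceil,\quad W=\lceil\sqrt T/\rho\rceil,$$
and put $S=S_U(0)$ and $\eta=\sum_{t\le U}\max_xw_t(x)\le C/\rho$. For small $\rho$ we have $dU\le T$, $S\ge1$ and $\rho K\le1$.

Consider a block of $2T$ frames. Suppose that the walk, lifted to $\mathbb Z^2$, starts within $W/2$ of a point $o$ in each coordinate. Let $\mathcal B=o+\{-2W,\dots,2W\}^2$, and define the matched filter outputs
$$y_t(x)=N^{-1/2}\sum_na_n\,z_{t,\kappa n+x}.$$
Call a site $(t,x)$ *lit* if $g_{x-\theta_t}>0$. At most $C$ sites are lit at each time.

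The first two moments of $y_t$ are spatial averages of bounded local functions of the $a_n$, and only finitely many offsets will matter. By the law of large numbers, on a set of scenes of probability tending to 1, they have the following limits as $N\to\infty$.

* Under $Q$, the $y_t(x)$ have mean 0 and variance 1, and are uncorrelated.
* Given the path, $y_t(x)$ has mean $\sqrt{\rho K}\,g_{x-\theta_t}$. Distinct sites are uncorrelated. The variance is at most $C$, and equals 1 at unlit sites.

The second statement uses $\mathbb E[a_nf_{\kappa n+x}]=Kg_x$, the variances found in Appendix A, and $\mathbb E[a_na_{n'}(1+\chi f_m)]=0$ for $n\ne n'$. In both cases, different frames are independent. All moments below are these limits.

A *chain* is a sequence of sites $(t_j,x_j)_{j=0}^d$ with $1\le t_0\le T$, $x_0\in\mathcal B$ and $1\le t_j-t_{j-1}\le U$. Following [18], define
$$X=\sum_{\rm chains}\ \prod_{j=1}^dw_{t_j-t_{j-1}}(x_j-x_{j-1})\prod_{j=0}^dy_{t_j}(x_j).$$
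Under $Q$, distinct chains are orthogonal, so
$$\mathbb E_QX^2=T|\mathcal B|S^d. \tag{13}$$

We next compute the mean under the true law. By Kolmogorov's inequality, all lit sites lie in $\mathcal B$ except with probability $O(\rho^2)$. On that event, $\mathbb E[X\mid\theta]$ equals
$$Y=(\rho K)^{\frac{d+1}2}\sum_{t_0,\dots,t_d}\ \sum_{e_0,\dots,e_d}\ \prod_{j=0}^dg_{e_j}\prod_{j=1}^dw_{t_j-t_{j-1}}(\theta_{t_j}+e_j-\theta_{t_{j-1}}-e_{j-1}).$$
Averaging over the independent increments and summing over the gaps turns the $j$th factor of the last product into $S_U(e_j-e_{j-1})$. By (12), the mean $\bar Y=\mathbb EY$ satisfies, for small $\rho$,
$$\bar Y^2\ge\rho\,T^2(1+\delta/8)^dS^d. \tag{14}$$
The part of $Y$ with a given $t_0$ is at most $\eta^d$. Two such parts are independent when their values of $t_0$ differ by at least $dU$. Hence
$$\operatorname{var}Y\le2dUT\eta^{2d}=TUe^{o(1/\rho)}. \tag{15}$$

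It remains to bound $\operatorname{var}(X\mid\theta)$. Only pairs of chains with a common time contribute. Since all means are nonnegative, we may bound each covariance by the expected product, which factors over times. At a time used by one chain, the factor vanishes unless the site is lit. At a shared time, it vanishes unless the two sites coincide or are both lit. Every factor is at most $C$.

If the first chain has no lit site, the two chains must be identical. Such pairs contribute at most $T|\mathcal B|S^d$. We count the other pairs in three steps.

1. Given its times and the first chain, the second chain has at most $C^{d+1}$ choices of positions. Bounding each of its weights by $\max_x w_t(x)$ and summing over its times gives $T\eta^d$.
2. A lit site of the first chain can be chosen in at most $C(d+1)dU$ ways, counting its index, time and position. Here we use that the chains share a time.
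3. We grow the first chain from that site in both directions. A step to a shared time has at most $d+1$ choices of time, and its weights sum to at most 1 over positions. A step to an unshared time must land on a lit site, and has total weight at most $C\eta$. The $d$ steps give $(d+1+C\eta)^d$.

Since $d\log(1/\rho)=o(1/\rho)$, we obtain, for every path,
$$\operatorname{var}(X\mid\theta)\le T|\mathcal B|S^d+TUe^{o(1/\rho)}. \tag{16}$$

Now $|\mathcal B|\le CT/\rho^2$ and $U/T\le2e^{-\delta\Gamma/4}$, while $(1+\delta/8)^d$ grows faster than any power of $1/\rho$. By (14), the right-hand sides of (13), (15) and (16) are all $o(\bar Y^2)$ as $\rho\to0$.

Say that the block *passes at $o$* if $X\ge\bar Y/2$. By Chebyshev's inequality, for small $\rho$ and large $N$, it passes with probability at most $2^{-20}$ under $Q$, and with probability at least $3/4$ under the true law.

*3) From blocks to reconstruction.* Divide the frames into $B=\lfloor J_+/(2T)\rfloor$ blocks. Let $E$ be the event that there are points $o_1=0,o_2,\dots,o_B\in W\mathbb Z^2$ with
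$$\sum_i\|o_{i+1}-o_i\|_1\le3WB$$
such that block $i$ passes at $o_i$ for at least $B/2$ values of $i$. There are at most $2^{2B}\binom{5B}{2B}\le2^{7B}$ such sequences of points. The blocks are independent under $Q$, so
$$Q^{J_+}(E)\le2^{7B}\,2^B\,2^{-10B}=2^{-2B}.$$

Under the true law, take $o_i$ to be the grid point nearest to the walk at the start of block $i$. Rounding contributes at most $2WB$ to the total length. The displacement over one block has mean at most $C\sqrt T\le W/2$. By the law of large numbers, the length condition holds with probability tending to 1. Each block passes with conditional probability at least $3/4$ given the past, so Azuma's inequality gives $\mathbb P(E)\to1$.

Since $\mathbb P(E,\ \Lambda\le2^B\mid c)\le2^BQ^{J_+}(E)\le2^{-B}$, we have $\log\Lambda\ge B\log2$ with probability tending to 1. For small $\rho$ we have $\lambda\le1$, and Lemma 3 then gives
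$$A\ge Ne^{\delta\Gamma/2}/C .$$
This exceeds $C_\varepsilon(1+1/\rho)^kN$ when $\rho$ is small. Theorem 1(i) and the boundedness of the error of the MLE give $\limsup_{N\to\infty}\mathcal E(J_+)\le\varepsilon$.
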